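# Lower bounds for Cauchy data on curves, by counting geodesic crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski and Zelditch proved that the Cauchy data of Laplace eigenfunctions on a curve in a negatively curved surface are bounded below, also after renormalization and microlocalization. They deduced this from the interior estimate of Dyatlov, Jin and Nonnenmacher. We give a simpler deduction of the full statement. It uses Green's formula with one fixed multiplier, and the fundamental theorem of calculus along each geodesic.

## 1. Introduction

### The theorem

Let $(M,g)$ be a closed connected surface and put $P=-h^2\Delta_g-1$. An *eigenfunction* means a function $u=u_h$ with $Pu=0$ and $\|u\|_{L^2(M)}=1$.

Let $H\subset M$ be a smooth embedded curve with unit normal $\nu$, either closed or an open arc. Self-intersections are covered in §5. Let $s$ be arclength on $H$, let $\sigma$ be the dual variable, and put $B^*H=\{(s,\sigma):|\sigma|<1\}$. A subscript $H$ denotes the norm or inner product of $L^2(H)$.

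Let $A=\mathrm{Op}_h(a)$ be a semiclassical pseudodifferential operator of order $0$ on $H$, with principal symbol $a_0$. If $H$ is an open arc, the kernel of $A$ is taken to be supported in a fixed compact subset of $H\times H$. Define

$$
E_A(u)=\langle A\,h\partial_\nu u,\,h\partial_\nu u\rangle_H+\langle A(1+h^2\partial_s^2)u,\,u\rangle_H .
$$

**Theorem 1** (Galkowski–Zelditch [GZ, Theorem 1.1]). *Suppose $M$ has negative curvature.*

**(a)** *There are $c,h_0>0$ such that every eigenfunction with $h<h_0$ satisfies*

$$
\|h\partial_\nu u\|_H^2+\|u\|_H^2\ge c .
$$

**(b)** *Suppose $a_0\ge0$ on $B^*H$ and $\operatorname{supp}a_0\cap B^*H\neq\emptyset$. There are $c=c(M,H,a_0)>0$ and $h_0>0$ such that every eigenfunction with $h<h_0$ satisfies*

$$
\operatorname{Re}E_A(u)\ge c .
$$

*Moreover, $\operatorname{Im}E_A(u)\to0$ as $h\to0$.*

We write the real part because $E_A(u)$ need not be exactly real. In (b), the symbol need not vanish on the glancing set $|\sigma|=1$, and it may have any sign where $|\sigma|>1$.

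### Earlier results and proofs

Christianson, Toth and Zelditch [CTZ] computed the limit of $E_A$ for equidistributed eigenfunctions. They used a Rellich identity adapted from Gérard–Leichtnam [GéL] and Burq [Bu]. Galkowski and Léautaud [GaL] proved (a) under a transversal geometric control condition, and an exponentially small lower bound in general.

I know of two proofs of Theorem 1 or part of it, both in [GZ]. Both start from the interior estimate of [DJ, DJN], quoted below as Fact 2.

The **first proof** [GZ, §§2–5] gives the whole theorem. It applies the Rellich identity in a collar of width $\varepsilon$ and lets $\varepsilon\to0$. The commutator then contains a term of size $1/\varepsilon$. Finding its limit uses:

- a disintegration of the semiclassical measure along the flow;
- flow-box coordinates that degenerate at glancing;
- a second cutoff at normal frequency $\varepsilon^{1/2}$, followed by a change of variables.

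The remaining term is handled by a study of return times to $H$.

The **second proof** [GZ, §6] factors $P$ to all orders into first-order operators. It then solves transport equations to all orders and applies hyperbolic energy estimates. It gives (a) and a microlocal bound for symbols supported away from glancing, but not the general case of (b). Factorization is also the method used for the analogous transversal estimate in the recent paper [WX].

### What is new

The theorem is not new. The contribution is a proof that never shrinks the multiplier, so the singular limit and the three devices listed above do not arise. No factorization is used either.

The idea is as follows. The Rellich identity expresses $E_A$ as an average, over one side of $H$, of $-2\dot q$. Here the dot is the derivative along geodesics, and on $H$ the function $q$ is $a_0$ times the normal velocity. Over one visit of a geodesic to that side, $-\dot q$ integrates to

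$$
q(\text{entry})-q(\text{exit}).
$$

The normal velocity is nonnegative at an entry and nonpositive at an exit. So transversal crossings contribute with the right sign, and tangential contacts contribute zero. Only the values of $a_0$ on $|\sigma|\le1$ appear. This is Lemma 2(ii).

We also put the volume density into the multiplier. This makes the boundary computation exact, so no restriction estimate is needed to discard boundary errors.

The same argument applies to quasimodes. It therefore also gives the quasimode estimate for which [GZ] used factorization (see §5).

The use of a Rellich commutator with semiclassical measures comes from [GéL, Bu, CTZ, GZ]. Lemma 2(i) is a version of [GZ, Theorem 1.4], and formula (7) is a version of [GZ, Theorem 1.5]. Both are proved here from scratch. Counting crossings along orbits is in the spirit of the classical formulas of Santaló and Rice.

## 2. Quoted facts

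Besides the basic semiclassical calculus [Zw, Chapters 4 and 14], we use two facts. Both are also inputs of [GZ], and neither concerns restrictions to curves.

Let $p=|\xi|_g^2$ and $X=\frac12H_p$. On $S^*M$, the flow $\varphi_t$ of $X$ is the unit-speed geodesic flow. Norms and inner products without a subscript are those of $L^2(M)$.

**Fact 1** (semiclassical measures; [Zw, Chapter 5], [DZ, §E.3]). *Let $h\to0$ along a sequence, with $\|u_h\|=1$ and $\|Pu_h\|=o(h)$. After passing to a subsequence, there is a $\varphi_t$-invariant probability measure $\mu$ on $S^*M$ such that*

$$
\langle Tu_h,u_h\rangle\to\int\tau\,d\mu,\qquad \|Tu_h\|^2\to\int|\tau|^2\,d\mu \tag{1}
$$

*for every $T\in\Psi_h^0(M)$ with principal symbol $\tau$.*

**Fact 2** ([DJN, Theorem 2]; [DJ] in constant curvature). *Let $M$ have negative curvature, and let $e\in C_c^\infty(T^*M)$ not vanish identically on $S^*M$. There is $C$ such that, for all small $h$ and all $v\in H^2(M)$,*

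$$
\|v\|\le C\|\mathrm{Op}_h(e)v\|+Ch^{-1}\log(1/h)\,\|Pv\| .
$$

Given a nonempty open set $U\subset S^*M$, choose such an $e$ with $0\le e\le \mathbf 1_U$ on $S^*M$. The two facts then give

$$
\mu(U)\ge c_U:=C^{-2} \tag{2}
$$

for every semiclassical measure $\mu$ of eigenfunctions.

## 3. The crossing lemma

**Lemma 2.** *Let $\mu$ be a $\varphi_t$-invariant probability measure on $S^*M$. Let $y:S^*M\to\mathbb R$ and $\alpha:S^*M\to\mathbb C$ be smooth, with $\alpha\ge0$ on $\{y=0\}$. Put*

$$
q=\alpha\,Xy,\qquad N(\rho)=\sum_{\substack{0<t<1\\ y(\varphi_t\rho)=0}}|q(\varphi_t\rho)| .
$$

*Then:*

**(i)** *$q=Xq=0$ at $\mu$-almost every point of $\{y=0\}$;*

**(ii)** $\displaystyle-\int_{\{y>0\}}Xq\,d\mu=\int N\,d\mu .$

*Proof.* For a given $\rho$, write $y(t)=y(\varphi_t\rho)$ and $q(t)=q(\varphi_t\rho)$.

(i) Let $Z$ be the set where $y=0$ and $(Xy,X^2y)\ne(0,0)$. If $\varphi_t\rho\in Z$, then $t$ is an isolated zero of $y(\cdot)$ by Taylor's formula. So each orbit lies in $Z$ at only countably many times, and invariance gives

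$$
\mu(Z)=\int\!\!\int_0^1\mathbf 1_Z(\varphi_t\rho)\,dt\,d\mu(\rho)=0 .
$$

On $\{y=0\}\setminus Z$, both $q$ and $Xq=X\alpha\,Xy+\alpha X^2y$ vanish.

(ii) Put $F=q\,\mathbf 1_{\{y>0\}}$. Fix $\rho$ with $\rho,\varphi_1\rho\notin Z$, which holds almost everywhere. The open set $\{t\in(0,1):y(t)>0\}$ is a disjoint union of at most countably many intervals $(l_j,r_j)$. Hence

$$
-\int_0^1(\mathbf 1_{\{y>0\}}Xq)(\varphi_t\rho)\,dt=\sum_j\big(q(l_j)-q(r_j)\big). \tag{3}
$$

An endpoint lying in $(0,1)$ is a zero of $y(\cdot)$. There we have $\dot y\ge0$ if it is a left endpoint, and $\dot y\le0$ if it is a right endpoint. In both cases it contributes $|q|$ to (3). Conversely, a zero in $(0,1)$ at which $q\neq0$ is simple, so it is an endpoint of exactly one interval. The endpoints in $(0,1)$ therefore contribute $N(\rho)$ in total.

The time $0$ contributes $q(0)$ if $y(0)>0$. Otherwise it contributes nothing, since $\rho\notin Z$. Its contribution is thus $F(\rho)$. Likewise the time $1$ contributes $-F(\varphi_1\rho)$.

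So (3) equals $N(\rho)+F(\rho)-F(\varphi_1\rho)$. In particular, $N$ agrees almost everywhere with a bounded Borel function. Integrating in $\rho$ and using invariance gives (ii). ∎

## 4. Proof of Theorem 1

### Step 1. An exact Rellich identity

If $H$ is an arc, replace it by a relatively compact open subarc that still supports the kernel of $A$. Take Fermi coordinates $(s,y)\in H\times(-\delta,\delta)$, with dual variables $(\sigma,\eta)$ and with $\partial_y=\partial_\nu$ on $H$. Then

$$
g=J^2ds^2+dy^2,\qquad J(s,0)=1,\qquad J\Delta_g=\partial_yJ\partial_y+\partial_sJ^{-1}\partial_s,\qquad Xy=\eta .
$$

Fix $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$. With $A$ acting in the variable $s$, put

$$
Q=\chi(y)\,A\,J\,h\partial_y,\qquad B=h^{-1}[P,Q].
$$

Let $u$ be an eigenfunction and let $z=Qu$, which is compactly supported in the collar. On $H$ we have

$$
z=A\,h\partial_\nu u,\qquad h\partial_yz=A\,h^2\partial_y(J\partial_yu)=-A(1+h^2\partial_s^2)u , \tag{4}
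$$

where the last equality uses $Pu=0$ at $y=0$.

Write $\langle\cdot,\cdot\rangle_+$ for the Riemannian $L^2$ product over $\{0<y<\delta\}$. Green's formula reads

$$
\langle Pz,u\rangle_+-\langle z,Pu\rangle_+=h\big(\langle h\partial_yz,u\rangle_H-\langle z,h\partial_yu\rangle_H\big). \tag{5}
$$

Since $Pu=0$ and $Pz=hBu$, equations (4) and (5) give

$$
E_A(u)=-\langle Bu,u\rangle_+ . \tag{6}
$$

### Step 2. The limit of $E_A$

Assume $a_0\ge0$ on $B^*H$, and let $u_h$ be eigenfunctions with semiclassical measure $\mu$.

The principal symbol of $Q$ is $iq$, where

$$
q=\alpha\,\eta=\alpha\,Xy,\qquad \alpha=\chi(y)\,J(s,y)\,a_0(s,\sigma).
$$

Hence the principal symbol of $B$ is $H_pq=2Xq$.

Extend $\alpha$ by zero outside the collar. Extend $y$ smoothly to $M$ by multiplying it by a cutoff that equals $1$ near the spatial supports of $Q$ and $\alpha$. None of the formulas above changes. At a point of $S^*M$ with $y=0$, either $\alpha=0$, or the point lies over $H$ and $\alpha=a_0(s,\sigma)$ with $\sigma^2=1-\eta^2\le1$. So $\alpha\ge0$ there, and Lemma 2 applies.

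Although $B$ is pseudodifferential in $s$ and differential in $y$, the limits (1) hold for $T=wB$ whenever $w\in C^\infty(M)$. Indeed, take $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=1$, so that $u_h=\psi(P)u_h$. The symbol of $\psi(P)$ decays rapidly in $\xi$ [Zw, Theorem 14.9]. By the composition formula [Zw, Theorem 4.18], $wB\psi(P)$ lies in $\Psi_h^0(M)$, and its principal symbol equals $2wXq$ on $S^*M$.

It remains to replace $w$ by the indicator function in (6). Choose smooth $\theta,\beta:\mathbb R\to[0,1]$ such that $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$, $\beta=1$ on $[0,1]$, and $\beta$ has compact support. For $k\ge1$ we have $|\mathbf 1_{\{y>0\}}-\theta(ky)|\le\beta(ky)$. By (6) and Cauchy–Schwarz,

$$
\big|E_A(u_h)+\langle\theta(ky)Bu_h,u_h\rangle\big|\le\|\beta(ky)Bu_h\| .
$$

By (1),

$$
\limsup_{h\to0}\Big|E_A(u_h)+2\int\theta(ky)\,Xq\,d\mu\Big|\le2\Big(\int\beta(ky)^2|Xq|^2\,d\mu\Big)^{1/2}.
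$$

Let $k\to\infty$. By dominated convergence, the integral on the left tends to $\int_{\{y>0\}}Xq\,d\mu$. The integral on the right tends to $\int_{\{y=0\}}|Xq|^2d\mu$, which is zero by Lemma 2(i). Lemma 2(ii) now gives

$$
\boxed{\ \lim_{h\to0}E_A(u_h)=2\int N\,d\mu,\qquad N(\rho)=\sum_{\substack{0<t<1\\ \varphi_t\rho\text{ over }H}}\big(a_0|\eta|\big)(\varphi_t\rho)\ge0 .\ } \tag{7}
$$

Curvature has not been used so far.

### Step 3. Proof of (b)

Since $B^*H$ is open and meets $\operatorname{supp}a_0$, there is $(s_0,\sigma_0)\in B^*H$ with $a_0(s_0,\sigma_0)>0$. Let $\rho_0$ be the unit covector at $(s_0,0)$ with $\sigma=\sigma_0$ and $\eta=\sqrt{1-\sigma_0^2}$. Put

$$
m=a_0(s_0,\sigma_0)\sqrt{1-\sigma_0^2}>0 .
$$

The geodesic starting at $\varphi_{-1/2}\rho_0$ crosses $H$ transversally at time $1/2$. By the implicit function theorem, every geodesic starting in a small open neighbourhood $U$ of $\varphi_{-1/2}\rho_0$ crosses $H$ at a time in $(0,1)$, at a point where $a_0|\eta|\ge m/2$. Thus $2N\ge m\mathbf 1_U$, and (7) and (2) give

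$$
\lim_{h\to0}E_A(u_h)\ \ge\ m\,\mu(U)\ \ge\ m\,c_U .
$$

The number $mc_U$ depends only on $M$, $H$ and $a_0$. By Fact 1, every sequence of eigenfunctions with $h\to0$ therefore has a subsequence along which $E_A$ tends to a real number at least $mc_U$. This proves (b) with $c=mc_U/2$.

### Step 4. Proof of (a)

Take $0\not\equiv\phi\in C_c^\infty(H;[0,1])$, and let $A$ be multiplication by $\phi^2$. Integration by parts on $H$ gives

$$
\operatorname{Re}\langle\phi^2h^2\partial_s^2u,u\rangle_H=-\|\phi\,h\partial_su\|_H^2-2\operatorname{Re}\langle\phi\,h\partial_su,\,h\phi'u\rangle_H\le h^2\|\phi'u\|_H^2 .
$$

So $\operatorname{Re}E_A(u)\le\|h\partial_\nu u\|_H^2+2\|u\|_H^2$ for small $h$, and (a) follows from (b). ∎

## 5. Complements

### Quasimodes

**Proposition 3.** *Let $M$ have negative curvature. Let $u_h\in H^2(M)$ be a sequence with $\|u_h\|=1$ and $\|Pu_h\|=o(h/\log(1/h))$. Then the conclusions of Theorem 1 hold for $u_h$ when $h$ is small. Also, if $0\not\equiv b_0\in C_c^\infty(B^*H)$ and $R=\mathrm{Op}_h(b_0)$, then for small $h$*

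$$
\|R\,h\partial_\nu u_h\|_H+\|Ru_h\|_H\ge c(M,H,b_0)>0 .
$$

The last inequality is the quasimode estimate of [GZ, Theorem 1.2].

*Proof.* Put $f=Pu$, and first suppose $u$ is smooth. The second formula in (4) gains the term $-Af$, and now $Pz=hBu+Qf$. One integration by parts in $y$ gives

$$
\langle Qf,u\rangle_+=\langle f,Q^*u\rangle_+-h\langle Af,u\rangle_H ,
$$

where $Q^*$ is the formal adjoint. The two traces of $f$ cancel in (5), leaving

$$
E_A(u)=-\langle Bu,u\rangle_++h^{-1}\big(\langle Qu,f\rangle_+-\langle f,Q^*u\rangle_+\big).
$$

By density this holds for all $u\in H^2(M)$.

The operators $Q$, $Q^*$ and $B$ are uniformly bounded from the semiclassical Sobolev space $H_h^2$ to $L^2$. Elliptic regularity and the spectral theorem give

$$
\|u_h\|_{H_h^2}\le C,\qquad \|u_h-\psi(P)u_h\|_{H_h^2}\le C\|Pu_h\| .
$$

So (6) holds up to $o(1)$, and (1) still applies to $wB$. Fact 2 still gives (2). Steps 2–4 therefore go through unchanged.

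For the last assertion take $A=R^*R$, and put $L=1+h^2\partial_s^2\le1$. The elementary trace inequality $\|u\|_H\le Ch^{-1/2}\|u\|_{H_h^1}$ gives

$$
\|[R,L]u_h\|_H\le Ch\|u_h\|_H\le Ch^{1/2}.
$$

Hence

$$
\begin{aligned}
c\le\operatorname{Re}E_A(u_h)&=\|R\,h\partial_\nu u_h\|_H^2+\operatorname{Re}\big\langle LRu_h+[R,L]u_h,\,Ru_h\big\rangle_H\\
&\le\|R\,h\partial_\nu u_h\|_H^2+2\|Ru_h\|_H^2+Ch .
\end{aligned}
$$

For small $h$ the term $Ch$ is absorbed. ∎

### Curves with self-intersections

Theorem 1 also holds for an immersed curve. Take a finite nonnegative partition of unity $\phi_j$ on the support of $A$, subordinate to embedded subarcs. Take cutoffs $\tilde\phi_j$ supported in the same subarcs and equal to $1$ near $\operatorname{supp}\phi_j$. Then

$$
A=\sum_j\phi_jA\tilde\phi_j+O(h^\infty).
$$

The remainder is negligible because traces of eigenfunctions grow at most polynomially in $1/h$. By (7), each piece has a nonnegative limit along any sequence with a semiclassical measure. Step 3 applies to at least one piece, which gives (b). Part (a) follows by restricting to an embedded subarc.

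### The interior input is necessary

Suppose that, on some closed surface, a semiclassical measure $\mu$ vanishes on a nonempty open set $U\subset S^*M$. Choose an arc $H$ tangent to a direction in $U$. Choose $a_0\ge0$ positive at the corresponding glancing point, with support so small that every unit covector above it lies in $U$.

Then $N=0$ on the invariant set $\operatorname{supp}\mu$, so $E_A(u_h)\to0$ by (7). Thus the conclusion of Theorem 1(b), for all $H$ and $A$, forces every semiclassical measure to have full support. Any proof of the theorem must either quote that property, as [GZ] and this paper do, or reprove it.
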